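\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\on}{\operatorname}
\newcommand{\mf}{\mathfrak}
\newcommand{\kk}{{\bf k}}
\newcommand{\id}{{\bf id}}
\newcommand{\Cob}{\on{Cob}}
\newcommand{\Tri}{\on{Tri}}
\newcommand{\tr}{\on{tr}}
\newcommand{\ad}{\on{ad}}
\newcommand{\wl}{\circlearrowleft}
\newcommand{\eps}{\epsilon}
\renewcommand{\a}{\mf a}
\newcommand{\g}{\mf g}
\newcommand{\h}{\mf h}
\newcommand{\s}{\mf s}
\newcommand{\p}{\mf p}
\newcommand{\dd}{\mf d}
\newcommand{\bb}{\mf b}
\newcommand{\el}{\mf l}
\newcommand{\slt}{\mf{sl}_2}

\begin{document}

\title{Uniqueness of the quantization of coboundary Lie bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

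\begin{abstract}
Enriquez and Halbout proved that coboundary Lie bialgebras can be quantized by universal formulas. We prove that the result does not depend on the formulas: any two quantization functors take a given coboundary Lie bialgebra, of any dimension, to isomorphic coboundary QUE algebras. The proof combines (a) the computation of some universal cohomology groups, (b) the gluing of a coboundary Lie bialgebra to a double, and (c) the evaluation of universal formulas on the Lie superalgebra $\mf{osp}(2|4)$.
\end{abstract}

\maketitle

We work over a field $\kk$ of characteristic $0$. Tensor categories are $\kk$-linear, symmetric and Karoubian.

\section*{Introduction}

Let $\a$ be a Lie algebra with bracket $\mu$, and let $r\in\wedge^2\a$. One calls $(\a,r)$ a coboundary Lie bialgebra if
$$Z=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]$$
is invariant. The cobracket is then $\delta(x)=[r,x\otimes1+1\otimes x]$. A quantization of $(\a,r)$ consists of a quantized universal enveloping (QUE) algebra with classical limit $(\a,\mu,\delta)$, and of a counital element $R=1-\hbar r+O(\hbar^2)$ of its tensor square, such that
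\begin{equation}\label{axioms}
\Delta^{21}=R\Delta R^{-1},\qquad RR^{21}=1,\qquad
R^{12}(\Delta\otimes1)(R)=R^{23}(1\otimes\Delta)(R).
\end{equation}
Drinfeld asked whether quantizations exist (\cite{Dr2}). Enriquez and Halbout answered this in \cite{EH1}. From each even associator they obtained a \emph{quantization functor}, that is, a system of universal formulas for the product, the coproduct and $R$ in terms of $\mu$ and $r$.

Their construction involves choices, and nothing in it rules out other systems of formulas. We strengthen their existence theorem by proving uniqueness.

\begin{theorem}\label{main}
Let $Q,Q'$ be quantization functors of coboundary Lie bialgebras. Let $(\a,r)$ be a coboundary Lie bialgebra over $\kk$, of arbitrary dimension. Then there is an isomorphism of QUE algebras $Q(\a,r)\to Q'(\a,r)$ which is the identity modulo $\hbar$ and takes $R$ to $R'$.
\end{theorem}

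We do not assume that $Q$ comes from an associator, nor that its product and coproduct depend on $r$ only through $\delta$. The functors of \cite{EH1} extend those of Etingof and Kazhdan (\cite{EK}), so we obtain:

\begin{corollary}
The QUE algebra underlying $Q(\a,r)$ is isomorphic to the Etingof--Kazhdan quantization of $(\a,\mu,\delta)$ attached to any even associator. In particular, its isomorphism class depends only on $(\a,\mu,\delta)$.
\end{corollary}

The closest earlier results are the following. Enriquez and Etingof showed, for several quantization problems, that the quantization functors form a torsor under a group of prop automorphisms (\cite{EE}). For Lie bialgebras, the Grothendieck--Teichm\"uller group acts nontrivially on these functors (\cite{Ta}). On the side of uniqueness, Enriquez classified up to gauge the universal twists of a double which kill a \emph{fixed} associator (\cite{En}, with a correction in \cite{EH1}).

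By the torsor argument, Theorem \ref{main} amounts to saying that universal first order deformations of $(\a,r)$ of positive degree are trivial. We prove this in three steps:

(a) we normalize such a deformation so that it changes $\mu$ and $Z$ only by terms which are at least quadratic in $Z$;

(b) we split $\a$ into a semisimple ideal and an ideal on which such terms vanish. On the second ideal, the variation of $r$ is a cocycle of the dual Lie algebra. We show that it is exact by gluing this ideal to its double;

(c) on the semisimple ideal, gluing with $\slt$ shows that the variation attached to a simple root is a universal function of the data of this root. A computation in $\mf{osp}(2|4)$ forces this function to be linear, and this suffices.

Section \ref{s1} contains the reduction to first order deformations, and Section \ref{s2} contains step (a). Step (b) occupies Sections \ref{s3} and \ref{s4}, and step (c) is Section \ref{s5}. We conclude in Section \ref{s6}.

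\subsection*{Notation}

The action of $x\in\a$, or of $\xi\in\on{End}(\a)$, on a tensor $u$ is written $x\cdot u$ or $\xi\cdot u$. We set $a\wedge b=a\otimes b-b\otimes a$, and normalize the Schouten bracket so that $Z=\frac12[r,r]$. We set $h=\mu(r)$. The skew part of $(1\otimes\mu)(Z)$ is $-\frac12h\cdot r$, so $h\cdot r$ is invariant. The variable $\eps$ satisfies $\eps^2=0$.

\section{Quantization functors and derivations}\label{s1}

\subsection{The prop $\Cob$}

The prop $\Cob$ is generated by $\mu:\wedge^2\to\id$ and $r:{\bf1}\to\wedge^2$. Its relations are the Jacobi identity and $x\cdot Z=0$. We call its elements \emph{formulas}; they are linear combinations of graphs. The \emph{degree} of a graph is its number of vertices $r$. Since the relations are connected, $\Cob$ is also graded by the number of connected components. Let $I$ be the ideal generated by $Z$, let $I^2$ be spanned by the graphs containing $Z$ twice, and set $\Tri=\Cob/I$.

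Formulas can be evaluated on a coboundary Lie bialgebra in any tensor category. Evaluation commutes with tensor functors, and with Lie algebra morphisms which preserve $r$.

A derivation $\theta$ of $\Cob$ of degree $n$ is given by formulas $\dot\mu,\dot r$ of degrees $n,n+1$, such that
$$(\mu_\eps,r_\eps)=(\mu+\eps\dot\mu,\ r+\eps\dot r)$$
satisfies the relations. We call $\theta$ \emph{trivial on $\a$} if $(\dot\mu,\dot r)=\xi\cdot(\mu,r)$ on $\a$, for some $\xi\in\on{End}(\a)$. Inner derivations, for which $\xi$ is a formula, are trivial on every $\a$.

We will often use the following consequence of functoriality. Suppose that the Lie algebra $\a$ is a direct sum of ideals $\a_i$, and equip $\a_i$ with the projection of $r$. Then $\dot\mu$ is the direct sum of its values on the $\a_i$, and $\dot r$ projects to its value on $\a_i$.

\subsection{Comparison of quantization functors}

Let $S=\oplus_jS^j$. A quantization functor is a bialgebra structure $(m,\Delta)$ on $S$ in the degree completion of $\Cob$, with the standard unit and counit, together with $R=1-r+\cdots$ satisfying (\ref{axioms}). Its degree $0$ part $(m_0,\Delta_0)$ is required to be the enveloping bialgebra, identified with $S$ by symmetrization. One obtains $Q(\a,r)$ by evaluating at $(\mu,\hbar r)$. Two functors are equivalent if they are conjugate under an automorphism of $S$ whose degree $0$ part is the identity.

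The next statement is the coboundary version of the torsor property of \cite{EE}.

\begin{proposition}\label{torsor}
Given $Q,Q'$, there are derivations $\theta_n$ of degree $n$ $(n\geq1)$ such that $Q'$ is equivalent to $\cdots e^{\theta_2}e^{\theta_1}Q$.
\end{proposition}

\begin{proof}
Write $Q\equiv_nQ'$ if the products and coproducts agree in degrees $<n$, and $R,R'$ agree in degrees $\leq n$. This holds for $n=1$. Assume it for $n$, and let $\dot m,\dot\Delta$ be the degree $n$ parts of $m'-m$ and $\Delta'-\Delta$.

By the first relation (\ref{axioms}), $\dot\Delta$ is symmetric. So $(m_0+\eps\dot m,\Delta_0+\eps\dot\Delta)$ is a cocommutative bialgebra. The Milnor--Moore theorem holds at the level of props (see \cite{EE}). Hence some map $1+\eps\xi$ identifies this bialgebra with the enveloping bialgebra of a Lie bracket $\mu+\eps\dot\mu$. After conjugating $Q'$ by $1+\xi$, we may assume that $\dot\Delta=0$ and that $\dot m$ is the variation of $m_0$ along $\dot\mu$.

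Let $-\dot r$ be the degree $n+1$ part of $R'-R$. By the last two relations (\ref{axioms}), it is a skew co-Hochschild $2$-cocycle, so it lies in $\wedge^2$.

The restriction of $\Delta-\Delta^{21}=(\Delta R-R\Delta)R^{-1}$ to $\id$ begins with $\delta$, in degree $1$. Its values for $Q$ and $Q'$ agree in degrees $\leq n$, and differ in degree $n+1$ by the variation of $\delta$ along $(\dot\mu,\dot r)$. Now $\Delta-\Delta^{21}$ satisfies the co-Jacobi identity. Comparing these identities in degree $n+2$, we get the co-Jacobi identity for $(\mu_\eps,r_\eps)$, which is the relation $x\cdot Z=0$.

So $(\dot\mu,\dot r)$ is a derivation $\theta_n$, and $e^{\theta_n}Q\equiv_{n+1}Q'$. We conclude by iteration.
\end{proof}

\section{Universal complexes}\label{s2}

\subsection{Diagrams}

Let $\mathcal C$ be the tensor category generated by a Lie algebra $\el$ and by \emph{constants}, i.e., morphisms ${\bf1}\to\el^{\otimes j}$. We allow relations stating that certain tensors, built from the constants and the bracket, vanish. An example is $\Tri$. A superscript $\wl$ means that a dual of the Lie algebra is adjoined. A graph then consists of one Lie tree for each output, and of traces $\tr(\ad y_1\cdots\ad y_j)$.

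Let $U\simeq S(\el)$ be the enveloping algebra. By the PBW theorem, $\on{Hom}(\wedge^p\el,U^{\otimes k})$ is spanned by \emph{diagrams}. A diagram consists of $k$ words, called \emph{strands}, and, in the case of $\mathcal C^\wl$, of cyclic words, called \emph{circles}. Its letters are the legs of some constants, and $p$ copies of an odd letter $x$. The only relations are those induced by the relations among the constants.

These spaces form the Chevalley--Eilenberg complex for the adjoint action. Its differential is the derivation $x\mapsto-x^2$, plus the graded commutator with $x$ on each strand. Call a diagram \emph{inert} if its strands are empty and every $x$ lies on a circle made of letters $x$ only. The following argument is adapted from \cite{EH2}.

\begin{lemma}\label{blocks}
In $\mathcal C$ and in $\mathcal C^\wl$, the non-inert diagrams span an acyclic direct summand. In particular:

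(a) the complex with coefficients in $\el^{\otimes k}$ is acyclic if $k\geq1$;

(b) a scalar $1$- or $2$-cocycle is exact if its diagrams do not contain the circle $\tr(x)$.
\end{lemma}

\begin{proof}
Cut each word into nonempty segments of legs of constants, separated by blocks $x^m$. Allow $m=0$ for the blocks at the ends of a strand. The pattern of segments is preserved by the differential and by the relations. For a fixed pattern, the complex is the tensor product of a fixed vector space with one complex for each block, up to coinvariants under a finite group.

In each block, the differential takes $x^m$ to $\pm x^{m+1}$ or to $0$.
\begin{itemize}
\item For a block with constants on both sides, $m\geq1$, and the differential is nonzero exactly when $m$ is odd. The same holds for a block filling a nonempty strand.
\item For a block between a segment and an end of a strand, $m\geq0$, and the differential is nonzero exactly when $m$ is even.
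\end{itemize}
These complexes are acyclic, and every non-inert pattern contains one of them. Statement (a) follows because $\el$ is a direct summand of the augmentation ideal of $U$, and (b) because $\tr(x^2)=0$.
\end{proof}

\subsection{Syzygies of the Yang--Baxter equation}

Consider free constants $r_j\in\wedge^j$ ($j\geq2$) of homological degree $j-2$, with $r_2=r$. Set $\partial r_j=\frac12\sum_{a+b=j+1}[r_a,r_b]$. Then $\partial^2=0$, $\partial r_3=Z$ and $\partial r_4=[r,r_3]$.

Call a copy of some $r_j$ a \emph{hyperedge}. On a diagram, $\partial$ is the signed sum of all \emph{splittings}: a leg of a hyperedge is replaced by two adjacent letters, and the other legs are shared between them, each receiving at least one. Let $K$ be the complex spanned by the diagrams in which every connected component contains a strand. The leading terms used below are suggested by the normal forms of \cite{BEER,Ch}.

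\begin{lemma}\label{syz}
$H_i(K)=0$ for $i>0$.
\end{lemma}

\begin{proof}
We may cut the words at the letters $x$, so we ignore these letters.

Suppose first that there are no circles. For later use, allow the hyperedges to have numbered \emph{external} legs, which lie on no strand and are never doubled. Each hyperedge must have at least one leg on a strand. Place the strands one after the other on a line.

Replace a hyperedge with legs $a_1<\dots<a_s$ on the strands by the arcs $[a_i,a_{i+1}]$, together with one arc $[a_s,+\infty)$ for each external leg. Separate the ends which meet at the same point: put the incoming arc first, and the external arcs in increasing order. This gives a chord diagram $D$.

A \emph{junction} of $D$ is a pair of adjacent points of a strand, which are either a right end followed by a left end, or the left ends of two external arcs in increasing order. The diagrams giving rise to $D$ correspond to the subsets of the set of junctions. The homological degree is the cardinality of the subset.

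Let $\nu_1(D)$ be the number of pairs of disjoint arcs. Let $\nu_2(D)$ be the number of pairs of external arcs which begin in increasing order. Consider a splitting at a leg $a$. Every other leg of the hyperedge on the strands is the end farthest from $a$ of one old bounded arc and of one new bounded arc, and the new arc contains the old one. Each new external arc also contains the old one. So $\nu_1$ does not increase.

If $\nu_1$ is unchanged, the arcs of the hyperedge which were disjoint remain so. Then $D$ changes only by a permutation of the external arcs of this hyperedge, and a nontrivial permutation lowers $\nu_2$. Filter lexicographically by $(\nu_1,\nu_2)$. The associated graded differential fixes $D$ and removes one junction from the subset. It is acyclic unless $D$ has no junction, in which case it lives in degree $0$. This proves the claim in the absence of circles.

We now argue by induction on the number of circles. Filter by the number of letters on circles, so that the first differential splits only legs on strands. Mark the letters on circles which belong to hyperedges meeting a strand, and regard them as external legs. By the first part, the homology is represented by diagrams in which all the hyperedges meeting a strand are copies of $r_2$. The next differential acts only on the other hyperedges. It is the differential $\partial$ for the circles, cut at the marks. At least one circle is marked, and every circle is connected to a marked one, so the induction hypothesis applies.
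\end{proof}

\subsection{The cohomology of $I/I^2$}

\begin{proposition}\label{conormal}
(a) For $k\geq1$, the complex $(I/I^2)(\wedge^\bullet,\id^{\otimes k})$ has no cohomology, apart from $0$-cocycles of degree $2$ in $r$.

(b) Let $u\in\Cob^\wl({\bf1},\id^{\otimes2})$ be connected, of degree $>2$. Assume that $u\in I$ and $x\cdot u\in I^2$. Then, modulo $I^2$, $u$ is a combination of graphs containing a vertex $Z$ which has no leg on one of the two output trees.
\end{proposition}

\begin{proof}
Let $M$ be spanned by the diagrams with vertices $r$ and one independent skew vertex $Z$, modulo the relations $[r,r]=0$ and $y\cdot Z=0$. This is a quotient of $K_1$, with $r_3$ renamed $Z$. The map $\partial$ identifies $I/I^2$ with the quotient of $M$ by the image of $\on{Ker}(\partial:K_1\to K_0)$. By Lemma \ref{syz}, this kernel is $\partial K_2$. Its image in $M$ is zero, since $[r,Z]=0$ in $M$. So $I/I^2=M$, in both situations (a) and (b).

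(a) Fix the number of legs of $Z$ on each strand. These three legs cut the $k$ strands into $k+3$ words. In the relation $y\cdot Z=0$, the word preceding the first leg of $Z$ is affected only by right multiplication by $y$. So this relation has the effect of forming $U\otimes_UU^{\otimes(k+2)}\simeq U^{\otimes(k+2)}$. Inserting the legs of $Z$, with this word empty, therefore gives an isomorphism
\begin{equation}\label{insert}
\bigoplus\Tri(\wedge^\bullet,U^{\otimes(k+2)})\ \simeq\ M(\wedge^\bullet,U^{\otimes k}).
\end{equation}
It is a morphism of complexes, because $Z$ is invariant. Now apply Lemma \ref{blocks}.

(b) When traces are allowed, the input $y$ of the relation $y\cdot Z=0$ may depend on the outputs of this relation. Call the relation \emph{ordinary} if it does not. Let $M'$ be spanned by the graphs in which all three legs of $Z$ lie on the two output trees, with at least one on each, modulo $[r,r]=0$ and the ordinary relations.

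Write $Z=Z^1\otimes Z^2\otimes Z^3$. For a word $w$, acting in the adjoint representation, set
$$F(w)=\tr(w\ad Z^1)\,Z^2\otimes Z^3,\qquad G(w)=(wZ^1)\cdot(Z^2\otimes Z^3).$$
Define $\pi:M\to M'$ as follows. A graph with an output tree containing no leg of $Z$ goes to $0$. A graph of $M'$ goes to itself. Any other graph has one leg of $Z$ on a circle and one on each tree. It contains a unique $F(w)$, which we replace by $G(w)$.

We check that $\pi$ respects the relations $y\cdot Z=0$. An ordinary relation between graphs of the third kind reads $y\cdot F(w)=F([y,w])$, and $G$ satisfies the same identity in $M'$. If one output of the relation is fed back into $y$ through a word $w$, and the other two go to the two trees, the relation reads $F(w)=G(w)$. In every other non-ordinary relation, one tree receives no output of the relation, so $\pi$ kills all the terms.

Since $\pi$ commutes with $u\mapsto x\cdot u$, the element $\pi(u)$ is invariant. The isomorphism (\ref{insert}) applies to $M'$, with $\Tri^\wl$ in place of $\Tri$. By Lemma \ref{blocks}, $\pi(u)$ is a combination of diagrams with no leg of any $r$ on the strands. A connected diagram of this kind has degree $2$. So $\pi(u)=0$. As $F(w)=G(w)$ in $M$, this is the assertion.
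\end{proof}

\begin{corollary}\label{normal}
Every derivation of $\Cob$ of degree $n\geq1$ differs by an inner derivation from one which is \emph{normalized}, i.e., such that $\dot\mu\in I^2$ and $[r,\dot r]\in I^2$.
\end{corollary}

\begin{proof}
By Lemma \ref{blocks}(a) and Proposition \ref{conormal}(a), the $2$-cocycle $\dot\mu$ is exact modulo $I^2$. So we may assume that $\dot\mu\in I^2$. Then $\theta(Z)$ is invariant modulo $I^2$, and has degree $n+2>2$. The same two results give $\theta(Z)\in I^2$. Finally, $\theta(Z)\equiv[r,\dot r]$ modulo $I^2$.
\end{proof}

\section{Doubles}\label{s3}

\subsection{Coboundary structures as Lagrangian subalgebras}

We recall some facts from \cite{Dr1}. Let $\g$ be a Lie algebra admitting a dual, and let $Z\in\wedge^3\g$ be invariant. The double is the quadratic Lie algebra $\dd=\g\oplus\p$, where $\p$ is the coadjoint module and the bracket $\wedge^2\p\to\g$ is given by $Z$. We have $\frac12[r,r]=Z$ iff the graph of $r:\p\to\g$ is a subalgebra. This graph is then the dual Lie algebra $\g^*$, and $[r,-]$ is its Chevalley--Eilenberg differential, up to sign.

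Conversely, take a Lagrangian subalgebra $\g$ of a quadratic Lie algebra, with an invariant Lagrangian complement. Every Lagrangian subalgebra complementary to $\g$ defines a coboundary structure on $\g$.

\subsection{A decomposition}

We say that $(\g,Z)$ is of \emph{nilpotent type} if $\g$ has a filtration $\g=F^0\supset F^1\supset F^2\supset F^3=0$ such that
$$[F^i,F^j]\subset F^{i+j},\qquad Z\in F^4(\wedge^3\g).$$
In a tensor category, we require the filtration to be split. A tree vanishes if its leaves have total filtration degree $>2$, and a circle vanishes if its letters have total degree $>0$. Therefore:

\smallskip
(N) \emph{The following vanish on $\g$, whether or not they contain traces: the elements of $I$ with at most one output; the elements of $I^2$ with at most three outputs; the graphs in the conclusion of Proposition \ref{conormal}(b).}
\smallskip

If $\g$ has a dual, let $F^i\p$ be the annihilator of $F^{3-i}\g$. The conditions above say that this gives a Lie algebra filtration of $\dd$. It satisfies $(F^2\dd)^\perp=F^1\dd$.

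The next proof uses reduction by an isotropic ideal, as in \cite{MR}.

\begin{proposition}\label{split}
Let $\kk$ be algebraically closed, let $\a$ be any Lie algebra, and let $Z\in(\wedge^3\a)^\a$. Then $(\a,Z)=(\s,Z_\s)\oplus(\g,Z_\g)$, where $\s$ is finite dimensional with semisimple double, and $\g$ is of nilpotent type.
\end{proposition}

\begin{proof}
Assume first that $\dim\a<\infty$. Let $\sigma$ be the automorphism of $\dd$ equal to $1$ on $\a$ and to $-1$ on $\p$. It changes the sign of the form, so it preserves no simple ideal. Hence the largest semisimple ideal of $\dd$ has the form $\mf u\oplus\sigma\mf u$. It splits off orthogonally, and it is the double of its fixed subalgebra $\s\simeq\mf u$. So we may assume that $\dd$ has no nonzero semisimple ideal.

Let $\mf j$ be a maximal $\sigma$-stable isotropic ideal. Then $[\mf j,\mf j^\perp]=0$. By maximality, every $\sigma$-stable $\dd$-submodule of $\mf q=\mf j^\perp/\mf j$ is nondegenerate. This applies to the radical of $\mf q$, whose orthogonal is therefore semisimple. The preimage of this orthogonal in $\mf j^\perp$ is a central extension of it, whose derived algebra is a semisimple ideal of $\dd$. So $\mf q$ is solvable.

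The last nonzero term of the derived series of $\mf q$ is a nondegenerate abelian ideal. It is thus central, hence orthogonal to $[\mf q,\mf q]$, so it is not contained in $[\mf q,\mf q]$. This shows that $\mf q$ is abelian. So $F^2=\mf j$, $F^1=\mf j^\perp$ is a $\sigma$-stable Lie algebra filtration of $\dd$. It induces the required filtration of $\a$.

In general, the support $\mf i$ of $Z$ is a finite dimensional ideal of $\a$. Let $\bar\a$ be the image of $\a$ in $\on{Der}(\mf i)$, and apply the above to $\mf i\rtimes\bar\a$. The factor $\s$ lies in $\mf i$ and is an ideal of $\a$. Let $\g$ be its centralizer in $\a$. For $F^1\g$ and $F^2\g$, take the intersections of $\mf i$ with the terms of the filtration just obtained.
\end{proof}

\subsection{Gluing with a double}\label{glue}

Let $(\g,r)$ be a coboundary Lie bialgebra and $\el$ a Lie bialgebra, both admitting duals. Let $\phi:\g^*\to\el$ be a Lie bialgebra morphism. Let $\mf e=\el\oplus\el^*$ be the double of $\el$, and let $\bar{\mf e}$ be $\mf e$ with the opposite form. In $\dd\oplus\bar{\mf e}\oplus\mf e$, set
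\begin{gather*}
\mf G=\{(x,y,y)\mid x\in\g,\ y\in\mf e\},\\
W=\{(\xi+\phi^*\zeta,\ \phi\xi+\zeta,\ 0)\mid\xi\in\g^*,\ \zeta\in\el^*\},\qquad
\mf L=W\oplus(0,0,\el).
\end{gather*}
The subspace $W$ is Lagrangian in $\dd\oplus\bar{\mf e}$. The $3$-form $\langle[-,-],-\rangle$ vanishes on it, because $\phi$ and $\phi^*$ are Lie algebra morphisms. So $\mf L$ is a Lagrangian subalgebra, and it is complementary to $\mf G$. The sum of $\p$ and of the antidiagonal is an invariant Lagrangian complement of $\mf G$.

Hence $\mf G\simeq\g\oplus\mf e$ is a coboundary Lie bialgebra, whose dual is the \emph{direct sum} of Lie algebras $W\oplus\el$. Its element $r_{\mf G}$ is a linear combination of $r$, of the canonical element of $\el\wedge\el^*$, and of the skew-symmetrization of $\phi\in\g\otimes\el$. Moreover, $Z_{\mf G}=Z+Z_{\mf e}$, where $Z_{\mf e}$ is a multiple of the $3$-form of $\mf e$.

The projection $\mf G\to\g$ preserves $r$. Its transpose is
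\begin{equation}\label{transpose}
\g^*\to W\oplus\el,\qquad \xi\mapsto(\xi,\phi\xi,0)+(0,0,\phi\xi).
\end{equation}

\section{The case of nilpotent type}\label{s4}

\begin{proposition}\label{exact}
Let $q\in\{1,2\}$. Let $c\in\Cob({\bf1},\wedge^q)$ be connected, of degree $>q$, with $[r,c]\in I^2$. Let $(\g,r)$ be finite dimensional, of nilpotent type. Then $c(\g)$ is an exact cocycle of $\g^*$. In other words, $c(\g)=0$ if $q=1$, and $c(\g)\in\g\cdot r$ if $q=2$.
\end{proposition}

\begin{proof}
In the situation of Subsection \ref{glue}, $c(\mf G)$ is a $q$-cochain of $W\oplus\el$. Let $C_j$ be its component with $j$ arguments in $\el$. For $j\geq1$, we restrict the argument in $W$, if there is one, to $\g^*\subset W$. Each $C_j$ is a combination of connected graphs, possibly with traces, with as many trivalent vertices as $c$. So none of these graphs has the component $\tr(x)$.

Set $\bb=\g^*$, and take $\el=\bb$, $\phi=\on{id}$. Then $W\simeq\dd$. By (\ref{transpose}), $c(\g)$ is the sum of the pullbacks of the $C_j$ to $\bb$. We show that each of them is exact.

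\medskip
{\em 1) The component $C_0$.} Perform the same gluing for the universal object $\g$ of $\Cob^\wl$. Then $C_0$ is a cochain of $\dd=\g\oplus\p$, and $dC_0$ is, up to sign, the restriction of $[r_{\mf G},c(\mf G)]$ to $W$.

In $\mf G=\g\oplus\g\oplus\p$, give weight $1$ to $\p$ and weight $0$ to both copies of $\g$. Give weight $2$ to each occurrence of $Z$. Then the bracket of $\mf G$ preserves weights, $r_{\mf G}$ has weights $\geq0$, and $Z_{\mf G}$ has weight $2$. Since $[r,c]\in I^2$, the tensor $[r_{\mf G},c(\mf G)]$ has weights $\geq4$. An argument in $\g\subset W$ pairs with $\p\subset\mf G$, and an argument in $\p\subset W$ pairs with the copies of $\g$. Hence:

\smallskip
$(*)$ in a component of $dC_0$ with $j$ arguments in $\g$, every term contains $Z$ at least $(4-j)/2$ times.
\smallskip

In particular, $C_0$ is a cocycle modulo $I$. Modulo $I$ we have $\dd=\g\ltimes\p$, and the cochain complex of $\dd$ is $\oplus_iC^\bullet(\g,\wedge^i\g)$. By Lemma \ref{blocks}, applied to $\Tri^\wl$, $C_0$ is exact modulo $I$. So after subtracting a connected homogeneous coboundary, we may assume that all the components of $C_0$ lie in $I$. This does not affect $(*)$.

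By (N), the components with at most one output vanish on the given $\g$. For $q=2$, there remains the component $u\in\wedge^2\g$, whose two arguments lie in $\p$. Counting brackets shows that $u$ has the same degree as $c$. Modulo $I^2$, the component of $dC_0$ on $\g\otimes\wedge^2\p$ is $\pm x\cdot u$. So $(*)$ gives $x\cdot u\in I^2$. By Proposition \ref{conormal}(b) and (N), $u$ also vanishes on the given $\g$.

\medskip
{\em 2) The components $C_j$, $j\geq1$, for triangular $\el$.} Now keep the given $\g$, and let $\el$ be universal. That is, work in the category $\mathcal C^\wl$ whose constants are $f\in\wedge^2\el$ and the $\phi(\xi)$, for $\xi$ in a basis of $\g^*$. The relations say that $[f,f]=0$, and that $\phi$ is a Lie bialgebra morphism for the cobracket defined by $f$.

The double $\mf e$ is the semidirect product of $\el$ with an abelian Lagrangian ideal. Placing this ideal in filtration degree $2$, we see that $\mf G$ is of nilpotent type. By (N), $c(\mf G)$ is a cocycle of $W\oplus\el$. Since $q\leq2$, each $C_j$ with $j\geq1$ is then a cocycle of $\el$ with trivial coefficients. Lemma \ref{blocks}(b) gives
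\begin{equation}\label{triang}
C_1=0,\qquad\text{and, if } q=2,\quad C_2=d\lambda\ \text{ for some morphism }\lambda:\el\to{\bf1}.
\end{equation}

\medskip
{\em 3) The components $C_j$, $j\geq1$, for $\el=\bb$.} Give $\bb\subset\dd$ the induced filtration. Choose a filtered projector $P$ of $\dd$ onto $\bb$, with adjoint $P^*$. Then $\frac12(P+1-P^*)$ is a filtered projector onto $\bb$, and its kernel $\mf m$ is Lagrangian.

The complement $\mf m$ defines a quasi-Lie bialgebra structure $(\delta_{\mf m},\varphi)$ on $\bb$. We have $\langle[F^i,F^j],F^k\rangle=0$ for $i+j+k>2$. Hence $\delta_{\mf m}$ raises the filtration by $2$, and $\varphi\in F^4(\wedge^3\bb)$. The subalgebra $\g$ is the graph of a skew map $\mf m\to\bb$. So there is $f\in\wedge^2\bb$ such that
$$\delta_\bb(x)=\delta_{\mf m}(x)-x\cdot f,\qquad \tfrac12[f,f]=\pm\delta_{\mf m}(f)\pm\varphi .$$
Let $f_0$ be the image of $f$ in $\wedge^2\bb_0$, where $\bb_0=\bb/F^1\bb\subset\on{gr}\bb$. Then $[f_0,f_0]=0$, and the cobracket defined by $f_0$ on $\on{gr}\bb$ is $\on{gr}\delta_\bb$. The projection $\phi_0:\bb\to\bb_0\subset\on{gr}\bb$ is a Lie bialgebra morphism.

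For $j\geq1$, the graphs of $C_j$ are built from $\mu_\el$, $\delta_\el$, $\phi\in\g\otimes\el$ and the structure maps of $\g$. They have no output in $\el$. Split the filtration of $\el=\bb$. All these tensors, and the arguments, have degrees $\geq0$ for the resulting grading of $\el$. So only their degree $0$ parts contribute.

Thus $C_j$ for $(\bb,\on{id})$ is the pullback by $\phi_0$ of $C_j$ for $(\on{gr}\bb,\phi_0)$. The latter pair is a specialization of the one in 2). By (\ref{triang}), $C_1=0$ and $C_2$ is exact.
\end{proof}

\begin{corollary}\label{nil}
Let $\theta$ be a normalized derivation of degree $n\geq1$, and let $(\g,r)$ be of nilpotent type. Then $\dot\mu=0$ on $\g$. If $\g$ is finite dimensional, then $\dot r\in\g\cdot r$.
\end{corollary}

\begin{proof}
The first claim follows from (N). Write $\dot r=c'+c''$, where $c'$ is connected and $c''$ has two components. Both $[r,c']$ and $[r,c'']$ lie in $I^2$.

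The skew formulas of degree $2$ with two outputs and no input are the multiples of $h\cdot r$. Indeed, the graphs with two leaves on each tree are symmetric, and the others reduce to $(1\otimes\ad h)(r)$ and its transpose. This settles the case $n=1$. For $n\geq2$, Proposition \ref{exact} applies to $c'$.

Write $c''=\sum_iA_i\otimes B_i$ with homogeneous factors, in such a way that the $B_i\notin I$ are linearly independent modulo $I$. The terms with $B_i\in I$ vanish on $\g$, by (N). Since $\sum_i[r,A_i]\otimes B_i\in I^2$, the other terms satisfy $[r,A_i]\in I^2$. Such a nonzero $A_i$ has degree $>1$: otherwise it is a multiple of $h$, whereas $h\cdot r$ is a nonzero formula of degree $2$, and $I^2$ starts in degree $4$. So $A_i$ vanishes on $\g$, by Proposition \ref{exact}.
\end{proof}

\section{The semisimple factor}\label{s5}

In this section, $\kk$ is algebraically closed and $\theta$ is a derivation of degree $n\geq1$.

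\subsection{Normal forms}

Let $\mf k$ be a semisimple Lie algebra, or $\mf{osp}(2|4)$. Fix a nondegenerate invariant form and a decomposition $\mf k=\mf n_+\oplus\h\oplus\mf n_-$. We denote by $e_\gamma$ the root vectors, by $\gamma^\sharp\in\h$ the element dual to $\gamma$, and by $T$ the adjoint torus. Let $t_\pm\in\mf n_\pm\otimes\mf n_\mp$ be the components of the inverse form, and set $r_{\rm st}=\frac12(t_+-t_-)$.

Let $\s$ be semisimple, with semisimple double. We use the following classification.

\smallskip
(BD) \emph{For a suitable form and triangular decomposition, the coboundary structure of $\s$ is $r_\s=r_{\rm st}+r_\h+r_\tau$. Here $r_\h\in\wedge^2\h$, and $\tau$ is a nilpotent partial isometry of the set of simple roots. The element $r_\tau$ is a combination of the $e_{\tau^j\gamma}\wedge e_{-\gamma}$ $(j\geq1,\ \gamma>0)$, and is determined by $\tau$ up to the action of $T$.}
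\smallskip

This is due to Belavin and Drinfeld for simple $\s$ (\cite{BD}). The semisimple case is contained in \cite{De}, Th\'eor\`eme 5. One applies it to the double $\s\oplus\bar\s$, choosing the signs of the form on the simple factors so that the first copy is the ideal called $\g_+$ there. The statement passes from $\mathbb C$ to $\kk$ by the Lefschetz principle.

Since $\tau$ preserves heights, $h_\s=\mu(r_\s)=\sum_{\gamma>0}\gamma^\sharp$. This is a regular element of $\h$. Also $h_\s\cdot r_\s=0$, because $(\wedge^2\s)^\s=0$.

\begin{lemma}\label{mixed}
Let $\a=\s\oplus\g$ be a finite dimensional coboundary Lie bialgebra, decomposed as in Proposition \ref{split}. Write $r=r_\s+r_\g+\psi-\psi^{21}$, with $\psi\in\s\otimes\g$. Then $\psi\in\h\otimes\mf t$, where $\mf t\subset\g$ is an abelian subalgebra such that $\mf t\cdot r_\g=0$.
\end{lemma}

\begin{proof}
The vanishing of the mixed components of $Z$ means that $\psi:\g^*\to\s$ and its transpose are Lie algebra morphisms, up to sign. So the supports $\mf t'\subset\s$ and $\mf t\subset\g$ of $\psi$ are Lie sub-bialgebras, dual to each other up to sign. They have the same double $\mf e$. We show that $\mf e$ is abelian.

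We have $\mf e=\mf c/\mf c^\perp$, where $\mf c=\mf t'\oplus\s^*$ lies in the double of $\s$. The form of this semisimple double is a combination of trace forms. So $[\mf c,\on{rad}\mf c]\subset\mf c^\perp$, and $\mf e$ is reductive.

In the same way, $\mf e$ is a reduction of the double of $\g$. The term $F^1$ of this double is a nilpotent coisotropic ideal, so $\mf e$ also has such an ideal. In a reductive Lie algebra it must be central. Its orthogonal then contains $[\mf e,\mf e]$, and coisotropy gives $[\mf e,\mf e]=0$.

So $\mf t$ and $\mf t'$ have zero bracket and cobracket. In particular $\mf t'$ commutes with $h_\s$, hence lies in $\h$.
\end{proof}

\subsection{Diagonal structures}

Let $\mf k$ be as above, and let $(\g,r_\g)$ be any finite dimensional coboundary Lie bialgebra. Let $\mf t\subset\g$ be an abelian subalgebra with $\mf t\cdot r_\g=0$. Then
$$r=r_{\rm st}+r^0+r_\g,\qquad r^0\in\h\wedge(\h\oplus\mf t),$$
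is a coboundary structure on $\mf k\oplus\g$. We call it \emph{diagonal}. Extend the roots by $0$ on $\g$, and set $w_\gamma=(\gamma\otimes1)(r^0)$. For a simple root $\alpha$, the usual formula for the standard cobracket gives
\begin{equation}\label{cobr}
e_{\pm\alpha}\cdot r=e_{\pm\alpha}\wedge(\tfrac12\alpha^\sharp\mp w_\alpha).
\end{equation}

The deformed structure $(\mu_\eps,r_\eps)$ is $T$-invariant. Let $h_\eps=\mu_\eps(r_\eps)$, and let $\sum_ia_i\otimes b_i$ be the component of $r_\eps$ in $\h\otimes\g$. Define $\Lambda:\mf k[\eps]\to\mf k\otimes(\kk\oplus\g)[\eps]$ by
$$\Lambda(y)=\mu_\eps(h_\eps,y)\otimes1+\sum_i\mu_\eps(a_i,y)\otimes b_i .$$
Then $\Lambda(e_\gamma)=e_\gamma\otimes(\lambda_\gamma+\eps\dot\lambda_\gamma)$. By the Jacobi identity, $\dot\lambda_{\gamma+\gamma'}=\dot\lambda_\gamma+\dot\lambda_{\gamma'}$ whenever $[e_\gamma,e_{\gamma'}]\neq0$ and $\gamma+\gamma'$ is a root. Write $\lambda_\gamma=(\ell_\gamma,v_\gamma)$. Then $v_\gamma$ is the $\g$-component of $w_\gamma$, and $\ell_\alpha=(\alpha,\alpha)$ for $\alpha$ simple.

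For $\mf k=\slt$, a diagonal structure is determined by $\lambda=\lambda_\alpha$, and depends affinely on it. So $\dot\lambda_\alpha=\Psi(\lambda)$, where $\Psi$ is a polynomial map on the vector space $\kk\oplus\{v\in\g\mid v\cdot r_\g=0\}$.

\begin{lemma}\label{local}
For any $\mf k$ and any even simple root $\alpha$, we have $\dot\lambda_\alpha=\Psi(\lambda_\alpha)$.
\end{lemma}

\begin{proof}
Adjoin a factor $\slt$, with root $\alpha'$ such that $(\alpha',\alpha')=(\alpha,\alpha)$, and with standard structure $r'_{\rm st}$. On $\slt\oplus\mf k\oplus\g$, consider the diagonal structure
$$r^+=r+r'_{\rm st}+(\alpha,\alpha)^{-1}\,\alpha'^\sharp\wedge(w_\alpha-\tfrac12\alpha^\sharp).$$
It satisfies $\lambda_{\alpha'}=\lambda_\alpha$ and
\begin{equation}\label{probe}
w^+_\alpha-w^+_{\alpha'}=\tfrac12(\alpha^\sharp+\alpha'^\sharp).
\end{equation}
Set $E=e_\alpha\wedge e_{-\alpha'}$. By (\ref{cobr}), equation (\ref{probe}) is equivalent to $[r^+,E]=0$. As $[E,E]=0$, the element $r^++uE$ is a coboundary structure for every $u\in\kk$.

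Apply $\theta$ to it. The deformed bracket is computed factor by factor, so it does not depend on $u$. The coefficient of $u^j$ in $\dot r$ has weight $j(\alpha-\alpha')$. This weight space is $\kk E$ for $j=1$, and is zero for $j>1$. So for $u=1$, the deformed element is $r^+_\eps+u_\eps E$, with $u_\eps$ invertible.

An invariant tensor has no component of weight $\alpha-\alpha'$, since $\alpha'^\sharp$ acts invertibly on this weight space. Apply this to the deformations of $Z$ and of $h\cdot r$. We get, for the deformed bracket,
\begin{equation}\label{persist}
[r^+_\eps,E]=0,\qquad h_\eps\cdot E=0 .
\end{equation}
The component of the first equation in $E\wedge\g$ gives $\dot v_\alpha=\dot v_{\alpha'}$. The second equation gives $\dot\ell_\alpha=\dot\ell_{\alpha'}$. Finally, $\dot\lambda_\alpha$ can be computed in the quotient $\mf k\oplus\g$, and $\dot\lambda_{\alpha'}$ in the quotient $\slt\oplus\g$.
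\end{proof}

\begin{lemma}\label{linear}
We have $\Psi(\ell,v)=(0,\ \ell B+L(v))$, where $B\in\g$ and $L$ is linear.
\end{lemma}

\begin{proof}
Take $\mf k=\mf{osp}(2|4)$. Its even roots are $\pm\eta_1\pm\eta_2$ and $\pm2\eta_i$, and its odd roots are $\pm\eta_0\pm\eta_i$ ($i=1,2$). For $\ell\neq0$, choose the form for which the $\eta_i$ are orthogonal and
$$(\eta_1,\eta_1)=(\eta_2,\eta_2)=-(\eta_0,\eta_0)=\ell/2 .$$
Take the simple roots $\alpha=\eta_1-\eta_2$ and $\beta_\pm=\eta_2\pm\eta_0$. Set
$$r^0=-\frac1{2\ell}\,\beta_+^\sharp\wedge\beta_-^\sharp+\frac2\ell\,\eta_1^\sharp\wedge v .$$
Then $\lambda_\alpha=\lambda:=(\ell,v)$ and $w_{\beta_\pm}=\pm\frac12\beta_\pm^\sharp$. By (\ref{cobr}), the odd derivations $X=\ad e_{\beta_+}$ and $Y=\ad e_{-\beta_-}$ kill $r$. So they kill the value of every formula, and they commute with $\Lambda$.

Now $Xe_\alpha$ is a nonzero vector of weight $\eta_1+\eta_0$, and $Ye_{\eta_1-\eta_0}$ is a nonzero vector of weight $\alpha$. Hence $\dot\lambda_{\eta_1\pm\eta_0}=\dot\lambda_\alpha$. By additivity and Lemma \ref{local},
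$$\dot\lambda_{2\eta_1}=2\dot\lambda_\alpha=2\Psi(\lambda).$$

On the other hand $X^2=0$, and taking $X$-cohomology is a tensor functor, that of Duflo and Serganova (\cite{DS}). The cohomology of the vector representation has the weights $\pm\eta_1$. So the cohomology of $\mf k$ is the subalgebra $\slt$ with roots $\pm2\eta_1$, and the orthogonal of this subalgebra is an acyclic subcomplex. The class of $r$ is therefore its projection to $\wedge^2(\slt\oplus\g)$. This is the diagonal structure with parameter $2\lambda$. Since $e_{2\eta_1}$ survives in cohomology, we get $\dot\lambda_{2\eta_1}=\Psi(2\lambda)$.

So $\Psi(2\lambda)=2\Psi(\lambda)$, and the polynomial map $\Psi$ is linear. Its first component can be computed in $\slt$, where it is homogeneous of degree $n+1\geq2$ in $\ell$. So this component is zero.
\end{proof}

\subsection{Semisimple Lie bialgebras}

For each simple Lie algebra, choose an equivariant linear map $\kappa$ from $2$-cochains to endomorphisms, such that $\kappa(\nu)\cdot\mu=\nu$ for every cocycle $\nu$. It exists by Whitehead's lemma. On a semisimple $\s$, let $\xi$ be the direct sum of the $\kappa(\dot\mu)$, and set
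$$\vartheta(r)=\dot r-\xi\cdot r .$$
Then $1-\eps\xi$ takes $(\mu_\eps,r_\eps)$ to $(\mu,r+\eps\vartheta(r))$. So $\vartheta$ is an equivariant polynomial vector field on the scheme of coboundary structures of the fixed Lie algebra $\s$.

\begin{lemma}\label{diag}
If $r$ is a diagonal structure on $\s$, then $\vartheta(r)=0$.
\end{lemma}

\begin{proof}
The element $r+\eps\vartheta(r)$ has weight $0$, so it has the form $\sum_{\gamma>0}c_\gamma e_\gamma\wedge e_{-\gamma}+r^0$. The component of its tensor $Z$ in $e_\gamma\wedge e_{-\gamma}\wedge\h$ determines $c_\gamma^2$. Since this tensor is invariant, the first sum is $r_{\rm st}$ for a deformed invariant form. By Lemmas \ref{local} and \ref{linear}, $\dot\ell_\alpha=0$ for all simple $\alpha$. So the form is not deformed, and $\vartheta(r)\in\wedge^2\h$. It remains to show that the numbers $s_{\alpha\beta}=\beta(w_\alpha)$ have zero variation.

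First take a diagonal structure on $\s\oplus\slt$. Let $\beta$ be a simple root of $\s$, and let $\alpha'$ be the root of $\slt$. Set $s=s_{\beta\alpha'}$, $\ell=(\beta,\beta)$ and $\ell'=(\alpha',\alpha')$. Taking $\g=\slt$, we have $\dot s=\alpha'(\dot v_\beta-\xi v_\beta)$. By Lemmas \ref{local} and \ref{linear},
$$\dot s=a(\ell')s+b(\ell')\ell,$$
where $a,b$ are homogeneous polynomials of degree $n$, independent of $\s$. For $\s=\slt$, exchanging the two factors gives
$$a(\ell')s+b(\ell')\ell=a(\ell)s-b(\ell)\ell' .$$
So $b=0$ and $a$ is constant, hence zero. Thus $\dot s_{\beta\alpha'}=0$.

Now let $\alpha,\beta$ be simple roots of $\s$, and form $r^+$ as in the proof of Lemma \ref{local}. By (\ref{persist}), equation (\ref{probe}) still holds for $r^++\eps\vartheta(r^+)$. So $\dot s_{\alpha\beta}=\dot s_{\alpha'\beta}=0$.
\end{proof}

\begin{lemma}\label{ss}
If $r_\s$ is as in (BD), then $\vartheta(r_\s)\in\h\cdot r_\s$.
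\end{lemma}

\begin{proof}
Since $\tau$ is nilpotent, some cocharacter of $T$ is positive on all the $\tau\alpha-\alpha$. So the diagonal structure $r_\s-r_\tau$ lies in the closure of $Tr_\s$. The weight $0$ part of $\vartheta$ is a $T$-invariant polynomial map. By Lemma \ref{diag}, it vanishes at $r_\s$. Moreover, $\mu(\vartheta(r_\s))$ commutes with $h_\s$, so it has weight $0$. Hence it vanishes too.

Let $r(z)$ be the formal integral curve of $\vartheta$ through $r_\s$. Apply the previous paragraph to $r(z)$, over an algebraic closure of $\kk((z))$. We see that $\mu(r(z))$ is constant, so the Cartan subalgebra attached to $r(z)$ is $\h$. We then see that the weight $0$ part of $r(z)$ is constant.

By (BD), the structures with this Cartan subalgebra and this weight $0$ part form finitely many $T$-orbits, all defined over $\kk$. Let $O$ be the one containing $r(z)$. Then $r_\s$ lies in the closure of $O$. By equivariance, the stabilizer of $r_\s$ in $T$ fixes $r(z)$, so $\dim O\leq\dim Tr_\s$. Therefore $O=Tr_\s$, and $\vartheta(r_\s)$ is tangent to this orbit.
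\end{proof}

\section{Uniqueness of the quantization}\label{s6}

\begin{theorem}\label{trivial}
Every derivation of $\Cob$ of degree $n\geq1$ is trivial on every coboundary Lie bialgebra $(\a,r)$ over $\kk$.
\end{theorem}

\begin{proof}
Triviality is a linear equation for $\xi$. A solution over $\bar\kk$ gives one over $\kk$, by applying a linear retraction $\bar\kk\to\kk$. So we may assume that $\kk$ is algebraically closed. By Corollary \ref{normal}, we may assume that the derivation is normalized.

Write $\a=\s\oplus\g$ as in Proposition \ref{split}. By Corollary \ref{nil}, $\dot\mu$ vanishes on $\g$. Extend the endomorphism $\xi$ of $\s$ by $0$ on $\g$. Then $\dot\mu=\xi\cdot\mu$, so it suffices to show that $\vartheta(r)=\dot r-\xi\cdot r$ lies in $\a\cdot r$.

The sum of the supports of $r$ and $Z$ is a finite dimensional subalgebra containing $\s$. Indeed, modulo the support of $Z$, $r$ solves the classical Yang--Baxter equation, and the support of a skew solution is a subalgebra. We may replace $\a$ by this sum. Then Lemma \ref{mixed} gives $r=r_\s+r_\g+\psi-\psi^{21}$, with $\psi\in\h\otimes\mf t$.

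The Lie algebra $\h\oplus\g$, equipped with $r'=r_\g+\psi-\psi^{21}$, is of nilpotent type, with $\h$ in degree $0$. By Corollary \ref{nil}, there is $y\in\g$ such that $\dot r'=y\cdot r'$. Projecting to $\g$, we get $\dot r_\g=y\cdot r_\g$.

For a simple root $\alpha$, set $v_\alpha=(\alpha\otimes1)(\psi)$. The structure on $\slt\oplus\g$ with parameter $(0,v_\alpha)$ is the image of $r'$ under a morphism $\h\oplus\g\to\slt\oplus\g$, and its $\dot\mu$ is zero. So, in the notation of Lemma \ref{linear},
$$L(v_\alpha)=[y,v_\alpha].$$

We also have $B=0$. Indeed, on a direct sum of two coboundary Lie bialgebras, the mixed component of $\dot r$ comes from its disconnected part $\sum_iA_i\otimes B_i$. The terms in which $A_i$ has degree $1$ add up to $h\otimes B'$ for a formula $B'$, and $B=B'(\g)$. Take as first summand the Lie algebra with basis $a,b$ and bracket $[a,b]=b$, with the triangular structure $u\,a\wedge b$. By Corollary \ref{nil}, the mixed component vanishes for all $u\in\kk$. Its term linear in $u$ is $2b\otimes B$, so $B=0$.

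Since $h_\s$ kills $r$, it kills $\vartheta(r)$. So the component of $\vartheta(r)$ in $\s\otimes\g$ lies in $\h\otimes\g$. As in the proof of Lemma \ref{ss}, it is unchanged if we replace $r$ by the diagonal structure $r-r_\tau$. By Lemmas \ref{local} and \ref{linear}, its contraction with a simple root $\alpha$ is $\dot v_\alpha=[y,v_\alpha]$. So this component is $y\cdot\psi$.

Finally, Lemma \ref{ss} gives $\vartheta(r_\s)=x\cdot r_\s$ for some $x\in\h$, and $x\cdot\psi=0$. Therefore $\vartheta(r)=(x+y)\cdot r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Equivalent functors give isomorphic quantizations. So by Proposition \ref{torsor}, we may assume that $Q'=\cdots e^{\theta_2}e^{\theta_1}Q$. Let $\rho$ denote the evaluation of formulas at $(\mu,\hbar r)$.

By Theorem \ref{trivial}, there is $\xi_n\in\on{End}(\a)$ such that $\rho(\theta_nu)=\hbar^n\xi_n\cdot\rho(u)$ for $u=\mu$ and $u=r$. Both sides are derivations in $u$, so this holds for every formula $u$. Hence $\rho(e^{\theta_n}u)=e^{\hbar^n\xi_n}\cdot\rho(u)$.

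The product $g=\cdots e^{\hbar^2\xi_2}e^{\hbar\xi_1}$ converges to an automorphism of $\a[[\hbar]]$, equal to the identity modulo $\hbar$. The induced automorphism of $S(\a)[[\hbar]]$ takes the product, the coproduct and the element $R$ of $Q(\a,r)$ to those of $Q'(\a,r)$.
\end{proof}

\begin{remark}
The isomorphism is built from the decomposition of Proposition \ref{split}, and is not given by a universal formula. We do not claim that $Q$ and $Q'$ are equivalent, nor that Theorem \ref{main} holds in tensor categories other than that of vector spaces.
\end{remark}

\end{document}
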